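\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Lsp}{{\mathcal L}}
\newcommand{\Rsp}{{\mathcal R}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}

\title{Weighted path counting for Radon-like operators of intermediate dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper gives short, elementary proofs of Gressman's $L^p$-improving theorems for Radon-like operators of intermediate dimension. Paths in the incidence relation are counted with an explicit weight, in coordinates for which the ordinary change of variables formula suffices. The variable coefficient theorems are obtained without the original hypothesis of real analyticity, and they come with restricted weak-type estimates at the critical exponents.
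\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{The quadratic model operators}

In \cite{G}, Gressman determined, up to endpoints, the $L^p$--$L^q$ behavior of several averages over submanifolds which are neither curves nor hypersurfaces. Our aim is to give a simpler proof of all four theorems of that paper, whose numbering we keep. The only outside tools are the change of variables formula, B\'ezout's theorem, and Marcinkiewicz interpolation. The first theorem concerns these operators:
\begin{itemize}
\item The maximal quadratic surface in $\R^5$: with $\gamma(t) := (t_1,t_2,t_1^2,2t_1t_2,t_2^2)$,
\begin{equation} f \mapsto \int_{[-1,1]^2} f(x+\gamma(t))\,dt, \qquad x \in \R^5. \label{op1} \end{equation}
\item Its complexification: with the same $\gamma$ and Lebesgue measure on $\C^2$,
\begin{equation} f \mapsto \int_{|t_1|+|t_2| \leq 1} f(x+\gamma(t))\,dt, \qquad x \in \C^5. \label{op2} \end{equation}
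\item The harmonic surface: with $\gamma(t) := (t,\,t_1^2-t_2^2,\,t_2^2-t_3^2,\,2t_1t_2,\,2t_2t_3,\,2t_1t_3)$,
\begin{equation} f \mapsto \int_{[-1,1]^3} f(x+\gamma(t))\,dt, \qquad x \in \R^8. \label{op3} \end{equation}
\item A family of $n$-planes in $\R^{2n}$: for $n \geq 1$ and a compact set $\Omega \subset \R^{n+1}$ of positive measure,
\begin{equation} f \mapsto \int_{[-1,1]^n} f(x,y+tx)\,dx, \qquad (y,t) \in \Omega. \label{op4} \end{equation}
\end{itemize}

\begin{theorem} \label{thm1}
Assign to the operators \eqref{op1}--\eqref{op4}, in order, the points
\[ P = \left(\tfrac58,\tfrac38\right), \quad \left(\tfrac58,\tfrac38\right), \quad \left(\tfrac8{13},\tfrac5{13}\right), \quad \left(\tfrac{n+1}{n+2},\tfrac{n}{n+2}\right). \]
Each operator is of restricted weak type at $(\frac1p,\frac1q) = P$, and maps $L^p$ to $L^q$ throughout the open triangle with vertices $(0,0)$, $(1,1)$, $P$. It is unbounded at every point with $q>p$ outside the closed triangle.
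\end{theorem}

\subsection{Geometric results}

Let $\M$, $\Lsp$, $\Rsp$ be smooth manifolds of dimensions $d_L+d_R+\ell$, $n_L := d_R+\ell$, and $n_R := d_L+\ell$. Each carries a measure of smooth density, and the densities on $\Lsp$ and $\Rsp$ are positive. Let $\pi_L : \M \to \Lsp$ and $\pi_R : \M \to \Rsp$ be submersions with $\ker d\pi_L \cap \ker d\pi_R = \{0\}$. Let $X_L^1,\ldots,X_L^{d_L}$ and $X_R^1,\ldots,X_R^{d_R}$ be local frames for the two kernels, and write $v \cdot X_R := \sum_j v_j X_R^j$, and similarly for $X_L$. For compact $\Omega \subset \M$, consider the inequality
\begin{equation} \left| \int_\Omega (f \circ \pi_L)(g \circ \pi_R)\,d\mu_\M \right| \leq C \|f\|_{L^{q_L}(\Lsp)} \|g\|_{L^{q_R}(\Rsp)}. \label{main} \end{equation}
Denote by $\Delta(a,b)$ the closed triangle with vertices $(1,0)$, $(0,1)$, $(a,b)$. We call $(a,b)$ \emph{critical} if the following are true for every compact $\Omega$ of positive measure:
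\begin{itemize}
\item \eqref{main} holds for characteristic functions when $(\frac1{q_L},\frac1{q_R}) = (a,b)$;
\item \eqref{main} holds for all $f,g$ when $(\frac1{q_L},\frac1{q_R})$ is interior to $\Delta(a,b)$;
\item \eqref{main} fails when $(\frac1{q_L},\frac1{q_R}) \notin \Delta(a,b)$ and $\frac1{q_L}+\frac1{q_R} \geq 1$.
\end{itemize}

\begin{theorem} \label{thm2}
Let $d_L=d_R=2$ and $\ell=3$. Assume that at each point of $\M$, for every basis $v,v'$ of $\R^2$, there is a $w \in \R^2$ for which the two kernels and
\[ [X_L^1, v \cdot X_R], \quad [X_L^2, v \cdot X_R], \quad [w \cdot X_L, v' \cdot X_R] \]
together span the tangent space. Then $(\frac58,\frac58)$ is critical.
\end{theorem}

\begin{theorem} \label{thm3}
Let $d_L=1$ and $d_R=\ell=n$. Assume that at each point of $\M$ the two kernels and $[X_L^1,X_R^1],\ldots,[X_L^1,X_R^n]$ together span the tangent space. Then $(\frac{n+1}{n+2},\frac2{n+2})$ is critical.
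\end{theorem}

The versions in \cite{G} assume real analyticity and assert nothing at the vertex. Theorem \ref{thm2} is stated there with a second hypothesis, in which $L$ and $R$ are exchanged; it will not be needed.

\subsection{Background}

For averages over hypersurfaces, the best possible estimates are governed by the rotational curvature of Phong and Stein \cite{PS}. For curves, the basic tool is Christ's method of refinements \cite{Ch}, which Tao and Wright \cite{TW} developed into a general theory. Early results in intermediate dimensions are due to Drury and Guo \cite{DG}, to Ricci \cite{Ri}, whose Fourier-analytic treatment covers \eqref{op1}, and to D.~Oberlin \cite{Ob}. The operator \eqref{op4} is the velocity average for the kinetic transport equation, so its bounds also follow from the Strichartz estimates of Castella and Perthame \cite{CP} and Keel and Tao \cite{KT}.

The closest predecessor of our argument is \cite{G} itself. There $TT^*T$ is written as an integral over a manifold of paths with three edges, and a coarea formula is developed for the map sending a path to its endpoints. Gabrielov's theorem controls the measure of the singular fibers, with a logarithmic loss. Sublevel set estimates, obtained from a dyadic interpolation lemma, complete the proof.

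Gressman later characterized, in all dimensions, the operators which have the largest possible range of estimates \cite{Gloc,Gsub}. That theory is much more general than the theorems above. It gives strong endpoint bounds for polynomial and Nash families, and bounds away from the endpoint for smooth ones. It is also considerably deeper: it rests on a testing criterion \cite{Gtest} derived from Kakeya--Brascamp--Lieb inequalities, on ideas from geometric invariant theory, and, for smooth families, on polynomial approximation and the Sobolev estimates of \cite{CNSW}. We therefore claim no novelty for the endpoints in Theorem \ref{thm1}. We know of no earlier proof of the endpoint in Theorem \ref{thm2} for smooth families.

\subsection{Approach and organization}

From \cite{Ch} we take the refinement step and the use of B\'ezout's theorem. From \cite{G} we take the idea of counting paths with three edges, and the function $\Phi_Q$ below. Rescaling to a bilinear model is also a familiar device; compare \cite{CNSW,Gloc}.

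The simplification comes from three changes. First, a path is parametrized by two increments $u,v$ and the missing corner of the rectangle they span. The whole count then depends on one map $(u,v) \mapsto D \in \R^\ell$, which is bilinear in the model cases. Its surplus variables can simply be frozen, so no fiber has to be measured. Second, one explicit weight replaces the splitting of $TT^*T$ and the dyadic interpolation, and it loses no logarithm. Third, in Theorem \ref{thm2}, polar coordinates reduce $D$ to a small perturbation of the cosine, so that Rolle's theorem does the work of Gabrielov's.

The same count proves the last theorem of \cite{G}. Let $Q : \R^{d_L} \times \R^{d_R} \to \R^\ell$ be bilinear, with $\kappa := d_L+d_R-\ell \geq 0$. Let $\Vol_Q(u,v)$ be the largest absolute value of an $\ell \times \ell$ minor of the Jacobian matrix of $Q$, whose columns are the vectors $Q(e_i,v)$ and $Q(u,e_j)$. Put
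\[ \Phi_Q(u,v) := |(u,v)|^{-\kappa} \Vol_Q(u,v). \]

\begin{theorem} \label{thm4}
Suppose that $\nu>0$ and $p_l,p_r \in [1,\infty]$ satisfy
\begin{equation} |\{(u,v) \in A \times B : \Phi_Q(u,v) \leq \lambda\}| \lesssim \lambda^\nu |A|^{1/p_l}|B|^{1/p_r} \label{sub} \end{equation}
for all $\lambda>0$ and all measurable $A,B$. Put $a := 1/(\nu p_l')$ and $b := 1/(\nu p_r')$. Then, for compact $\Omega$,
\[ \left| \int_\Omega f(y,z+Q(x,y))\,g(x,z)\,dx\,dy\,dz \right| \lesssim \|f\|_{q_L}\|g\|_{q_R} \]
when $(\frac1{q_L},\frac1{q_R})$ is interior to $\Delta(\frac{2+a}{3+a+b},\frac{2+b}{3+a+b})$. If \eqref{sub} is assumed only for $A,B$ in fixed neighborhoods of the origin, the conclusion holds when $\diam \Omega$ is small.
\end{theorem}

Here and below, implied constants do not depend on the sets, functions, and scales which vary.

It will suffice to prove estimates for characteristic functions at the nontrivial vertex of each triangle, or at points converging to it. Indeed, the estimates at the other two vertices follow from Fubini's theorem, and geometric means then give restricted weak-type bounds throughout the interior. Marcinkiewicz's theorem \cite[Ch.~V]{SW} turns restricted weak-type bounds at $(p_0,q_0)$ and $(p_1,q_1)$, with $p_0 \neq p_1$ and $q_0 \neq q_1$, into strong bounds at all intermediate points with $p \leq q$.

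Section \ref{frame} sets up the count, and Section \ref{apps} applies it. The bounds for \eqref{op1}--\eqref{op3} use only Lemmas \ref{count}, \ref{weight}, and \ref{shell}, together with Section \ref{conv}.

\subsection{Sharpness}

The negative assertions come from the usual Knapp example. Suppose that \eqref{main} holds, and cover $\pi_L(\Omega)$ by $O(\epsilon^{-n_L})$ balls $F$ of radius $\epsilon$. Since $\pi_L$ is a submersion, each set $\Omega \cap \pi_L^{-1}F$ is covered by $O(\epsilon^{-d_L})$ balls of radius $\epsilon$. Its image $G$ under $\pi_R$ thus has measure $O(\epsilon^\ell)$. Applying \eqref{main} to $\chi_F,\chi_G$ and summing gives $\mu_\M(\Omega) \lesssim \epsilon^{-n_L+n_L/q_L+\ell/q_R}$. Letting $\epsilon \to 0$, and then exchanging $L$ and $R$, we find
\[ \frac{n_L}{q_L}+\frac{\ell}{q_R} \leq n_L, \qquad \frac{\ell}{q_L}+\frac{n_R}{q_R} \leq n_R. \]
For $(n_L,n_R,\ell) = (5,5,3)$, $(10,10,6)$, $(8,8,5)$, and $(2n,n+1,n)$, these inequalities and $\frac1{q_L}+\frac1{q_R} \geq 1$ cut out exactly the triangles of Theorems \ref{thm1}--\ref{thm3}. In Theorem \ref{thm1} one takes $q_L=p$ and $q_R=q'$.

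\section{General framework} \label{frame}

\subsection{Paths with three edges}

Suppose that, on $\R^{d_L} \times \R^{d_R} \times \R^\ell$,
\begin{equation} \pi_L(x,y,z) = (y,\phi(x,y,z)), \qquad \pi_R(x,y,z) = (x,z), \label{form} \end{equation}
where $\phi$ is smooth and each $\phi_{x,y} := \phi(x,y,\cdot)$ is a diffeomorphism of $\R^\ell$ with Jacobian in $[\frac12,2]$. The \emph{bilinear case} is $\phi = z+Q(x,y)$. Fix bounded Borel sets $F \subset \R^{n_L}$ and $G \subset \R^{n_R}$, and put
\[ E := \pi_L^{-1}F \cap \pi_R^{-1}G, \qquad I := |E|, \qquad \alpha := \frac{I}{8|F|}, \qquad \beta := \frac{I}{8|G|}. \]
We want to bound $I$, and may assume $I>0$.

The fibers of $\pi_L$ and $\pi_R$ through $m=(x,y,z) \in E$ consist of the points $(x+u,y,z_u)$ and $(x,y+v,z)$, where $z_u := \phi_{x+u,y}^{-1}(\phi_{x,y}(z))$. These points lie in $E$ when $u$ and $v$ belong, respectively, to
\[ A_m := \{u : (x+u,z_u) \in G\}, \qquad B_m := \{v : (y+v,\phi_{x,y+v}(z)) \in F\}. \]
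By Fubini's theorem, the part of $E$ where $|A_m|<\alpha$ has measure at most $2\alpha|F|$, and the part where $|B_m|<\beta$ has measure at most $\beta|G|$. Hence
\begin{equation} E' := \{m \in E : |A_m| \geq \alpha,\ |B_m| \geq \beta\} \quad \text{satisfies} \quad |E'| \geq I/2. \label{refine} \end{equation}

Define the \emph{fourth corner} and the \emph{defect} by
\[ m^* = (x^*,y^*,z^*) := (x+u,y+v,z_u), \qquad D := \phi(m^*)-\phi(x,y+v,z). \]
For fixed $u,v$, the map $m \mapsto m^*$ is a diffeomorphism with Jacobian in $[\frac14,4]$, and we regard $D$ as a function of $(m^*,u,v)$. It vanishes when $u=0$ and when $v=0$. In the bilinear case,
\[ z_u = z-Q(u,y) \qquad \text{and} \qquad D = Q(u,v). \]
Call a Borel weight $W(m^*,u,v) \geq 0$ \emph{admissible} if
\[ \iint h(D(m^*,u,v))\,W(m^*,u,v)\,du\,dv \lesssim \int_{\R^\ell} h \]
for every fixed $m^*$ and every Borel $h \geq 0$. In statements where $m$ is fixed instead, $m^*$ is understood to vary with $u$ and $v$.

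\begin{lemma} \label{count}
If $W$ is admissible and $\iint_{A_m \times B_m} W\,du\,dv \geq \Lambda$ for every $m \in E'$, then $I\Lambda \lesssim |F||G|$.
\end{lemma}
\begin{proof}
Integrate over $m \in E'$, use \eqref{refine}, and change variables from $m$ to $m^*$:
\begin{align*}
I\Lambda & \lesssim \int \chi_G(x^*,z^*) \iint \chi_F(y^*,\phi(m^*)-D)\,W\,du\,dv\,dm^* \\
& \lesssim \int \chi_G(x^*,z^*) \int \chi_F(y^*,\zeta)\,d\zeta\,dm^* = |F||G|. \qedhere
\end{align*}
\end{proof}

\subsection{Construction of the weight}

In applications of the next lemma, $S$ will be essentially the $k$-th power of the sine of the angle between $u$ and $v$.

\begin{lemma} \label{weight}
Let $d_L=d_R=d$ and $\ell=d+k$, where $k<d \leq 2k$. Suppose that a Borel function $S(m^*,u,v) \geq 0$ has the following properties.
\begin{itemize}
\item[(i)] The weights $(|u||v|)^k S\,\chi_{\{R \leq |u|/|v| < 2R\}}$ are admissible, uniformly in $R>0$.
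\item[(ii)] For $m \in E$, $v \in B_m \setminus \{0\}$, and $r,\eta>0$, the unit vectors $\omega$ such that $r\omega \in A_m$ and $S(m^*,r\omega,v) \leq \eta$ have surface measure $\lesssim \eta$. The same holds with the roles of $u$ and $v$ exchanged.
\end{itemize}
Then $I \lesssim (|F||G|)^{(d+\ell)/(d+2\ell)}$.
\end{lemma}
\begin{proof}
Write $u=\alpha^{1/d}u'$, $v=\beta^{1/d}v'$, $r=|u'|$, and $s=|v'|$. By (i) and a geometric series, the weight
\[ W := (|u||v|)^k\,S\,\min\{r/s,\,s/r\}^{1/2} \]
is admissible. Fix $m \in E'$ and choose subsets of $A_m$ and $B_m$ of measure exactly $\alpha$ and $\beta$. In the variables $u',v'$ they become sets $A,B$ of measure one. Put $W' := (\alpha\beta)^{-k/d}W$, so that $W' = r^{k+1/2}s^{k-1/2}S$ where $r \leq s$. For fixed $v' \in B$, polar coordinates and (ii) show that $\{u' \in A : r \leq s,\ W' \leq \epsilon\}$ has measure
\[ \lesssim \min\left\{ s^d, \int_0^s \frac{\epsilon\,r^{d-1}\,dr}{r^{k+1/2}s^{k-1/2}} \right\} \lesssim \min\{s^d,\epsilon s^{d-2k}\} \leq \epsilon^{d/(2k)}. \]
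The region $s \leq r$ is symmetric. For a small constant $\epsilon$, it follows that $W'>\epsilon$ on at least half of $A \times B$. Lemma \ref{count} now gives $I(\alpha\beta)^{\ell/d} \lesssim |F||G|$, which is the claim because $\alpha\beta \approx I^2/(|F||G|)$.
\end{proof}

\subsection{Local coordinates for two projections} \label{local}

In the geometric setting, the Lie bracket induces at each point a bilinear map
\begin{equation} \ker d\pi_L \times \ker d\pi_R \to T\M/(\ker d\pi_L+\ker d\pi_R), \label{bracket} \end{equation}
since $[fX_L,gX_R]=fg[X_L,X_R]$ modulo the kernels.

\begin{lemma} \label{normal}
Let $Q$ represent \eqref{bracket} at $m_0 \in \M$ in any bases. There is a smooth, compactly supported function $e$ with the following property. For every small $\delta>0$, in suitable coordinates centered at $m_0$ and at its images, the projections are given near $m_0$ by \eqref{form} with
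\[ \phi(x,y,z) = z+Q(x,y)+\delta\,e(\delta,x,y,z). \]
\end{lemma}
\begin{proof}
Choose centered coordinates $(x,z)$ on $\Rsp$ and $(y,\zeta)$ on $\Lsp$ so that, at $m_0$,
\[ d\pi_R(\ker d\pi_L) = \{dz=0\}, \qquad d\pi_L(\ker d\pi_R) = \{d\zeta=0\}. \]
A vector at $m_0$ annihilated by $dx,dy,dz$ lies in both kernels. Hence $(x,y,z)$ are coordinates on $\M$, and $\zeta=\phi(x,y,z)$ for some smooth $\phi$. At the origin the kernels are the $x$-space and the $y$-space, so $\partial_x\phi=\partial_y\phi=0$ and $\partial_z\phi$ is invertible there. A linear change of $\zeta$ makes it the identity. If $x,y,z$ are given the weights $1,1,2$, then
\[ \phi = z+Q(x,y)+q_1(x)+q_2(y)+H(x,y,z), \]
where $Q$ is some bilinear map, the $q_j$ are quadratic, and all Taylor terms of $H$ have weight at least three. Replacing $z$ by $z+q_1(x)$ and $\zeta$ by $\zeta-q_2(y)$ removes the $q_j$ and preserves this property of $H$.

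The kernels have the frames $\partial_{x_i}-((\partial_z\phi)^{-1}\partial_{x_i}\phi) \cdot \nabla_z$ and $\partial_{y_j}$, whose brackets at the origin are $Q(e_i,e_j) \cdot \nabla_z$. So $Q$ represents \eqref{bracket}, and linear changes of coordinates produce any desired bases. Finally, $H(\delta x,\delta y,\delta^2z) = \delta^3e(\delta,x,y,z)$ with $e$ smooth, by Taylor's theorem. Rescale $x,y$ by $\delta$ and $z,\zeta$ by $\delta^2$, and multiply $e$ by a cutoff equal to one near the origin.
\end{proof}

For small $\delta$ this $\phi$ satisfies the assumptions following \eqref{form}. Since $\Omega$ is compact, Theorems \ref{thm2} and \ref{thm3} reduce to estimating $I$ for one sufficiently small $\delta$, with $F$ and $G$ in the unit balls. In that case $|m|,|u|,|v| \leq 2$ whenever $m \in E$, $u \in A_m$, and $v \in B_m$.

The quantities $z_u$, $m^*$, and $D$ are smooth jointly in $\delta$ and the other variables, and they take their bilinear values at $\delta=0$. We write $O(\delta)$ for $\delta$ times a jointly smooth function. On a fixed compact set, such a term is small \emph{together with its derivatives}.

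\section{Applications} \label{apps}

\subsection{Bilinear averages}

We use B\'ezout's theorem in the following form: $\ell$ polynomial equations of degree at most two in $\ell$ unknowns have at most $2^\ell$ solutions at which the Jacobian is nonzero.

\begin{lemma} \label{shell}
For bilinear $Q$ with $\kappa \geq 0$, all $R>0$, and all $h \geq 0$,
\[ \iint_{R \leq |(u,v)| < 2R} h(Q(u,v))\,\Phi_Q(u,v)\,du\,dv \lesssim \int h. \]
\end{lemma}
\begin{proof}
Bound $\Phi_Q$ by $R^{-\kappa}$ times the sum of the absolute values of the minors. Each minor is the Jacobian of $Q$ in $\ell$ of the variables. By B\'ezout's theorem and a change of variables, the integral in those variables is at most $2^\ell \int h$. The other $\kappa$ variables range over a set of measure at most $(4R)^\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
We may assume $F \subset \pi_L(\Omega)$ and $G \subset \pi_R(\Omega)$. Then $A_m$ and $B_m$ lie within $\diam\Omega$ of the origin, which accounts for the last assertion of the theorem. For $\epsilon>0$, summing Lemma \ref{shell} over dyadic shells shows that
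\[ W := |(u,v)|^{\epsilon d_L}\,\Phi_Q(u,v)\,\chi_{\{|u|,|v| \leq \diam\Omega\}} \]
is admissible. Given $m \in E'$, choose $A \subset A_m$ and $B \subset B_m$ of measure $\alpha$ and $\beta$. If $c$ is a small constant, then by \eqref{sub} the inequalities $\Phi_Q>c\alpha^a\beta^b$ and $|u|^{d_L}>c\alpha$ both hold on at least half of $A \times B$. Lemma \ref{count} gives $I\alpha^{1+a+\epsilon}\beta^{1+b} \lesssim |F||G|$, that is,
\[ I^{3+a+b+\epsilon} \lesssim |F|^{2+a+\epsilon}|G|^{2+b}. \]
These exponents converge to the required vertex as $\epsilon \to 0$.
\end{proof}

\subsection{The quadratic surfaces in $\R^5$, $\C^5$, and $\R^8$} \label{conv}

We prove Theorem \ref{thm1} for \eqref{op1}--\eqref{op3} simultaneously. Write $\gamma(t) = (t,-\frac12Q(t,t))$ with $Q$ symmetric and bilinear. Pair the operator with $g(x,\xi)$ and substitute $t=y-x$ and $\xi=z+\frac12Q(x,x)$. The integrand becomes
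\[ f\big(y,\,z+Q(x,y)-\tfrac12Q(y,y)\big)\ g\big(x,\,z+\tfrac12Q(x,x)\big). \]
After measure-preserving shears of $f$ and $g$, we are in the bilinear case.

Up to a linear isomorphism of the target, $Q(u,v)$ is the product $(u \cdot Y)(v \cdot Y)$ of two linear forms in $Y=(Y_1,\ldots,Y_N)$ over a field $\K$. For \eqref{op3} the product is taken modulo $Y_1^2+Y_2^2+Y_3^2$. The parameters are
\[ \begin{array}{c|ccccccc}
 & \K & N & d & \ell & k & \kappa & (d+\ell)/(d+2\ell) \\ \hline
\eqref{op1} & \R & 2 & 2 & 3 & 1 & 1 & 5/8 \\
\eqref{op2} & \C & 2 & 4 & 6 & 2 & 2 & 5/8 \\
\eqref{op3} & \R & 3 & 3 & 5 & 2 & 1 & 8/13
\end{array} \]
Note that $\kappa=\dim_\R\K$ and $k=\kappa(N-1)$. A product of nonzero linear forms is nonzero, and over $\R$ it is not definite. Thus $Q(u,v) \neq 0$ for $u,v \neq 0$, and $|Q(u,v)| \approx |u||v|$ by compactness.

Let $\theta$ be the angle between the lines $\K u$ and $\K v$, and put $S := \sin^k\theta$. Since a line has real codimension $k$ in $\K^N$, property (ii) of Lemma \ref{weight} holds.

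For (i), the substitution $(u,v) \mapsto (R^{1/2}u,R^{-1/2}v)$ reduces us to $R=1$, so that $|u| \approx |v|$. An orthogonal or unitary change of $Y$ alters $\Vol_Q$ by a bounded factor. To estimate $\Vol_Q$ we may therefore take $u=|u|e_1$ and $v=v_1e_1+v_2e_2$, with $|v_2|=|v|\sin\theta$. The columns
\[ Q(u,e_j) = |u|Y_1Y_j \quad (j \geq 1), \qquad Q(e_j,v) = v_1Y_1Y_j+v_2Y_2Y_j \quad (j \geq 2) \]
form a triangular matrix in the basis $\{Y_1Y_j\}_{j \geq 1} \cup \{Y_2Y_j\}_{j \geq 2}$ of the target. Its determinant over $\K$ is $|u|^Nv_2^{N-1}$, so the corresponding real minor has size $|u|^\kappa(|u||v|)^kS$. Hence $(|u||v|)^kS \lesssim \Phi_Q(u,v)$.

Where $|u| \approx |v|$, the shell $2^j \leq |(u,v)|<2^{j+1}$ is mapped by $Q$ into an annulus $|\zeta| \approx 4^j$. Apply Lemma \ref{shell} to the restriction of $h$ to that annulus and sum over $j$. The annuli have bounded overlap, so (i) follows. Lemma \ref{weight} now gives the restricted weak-type estimates for bounded sets, and monotone convergence gives them for all sets. \qed

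\subsection{Variable surfaces in five dimensions}

We turn to Theorem \ref{thm2}. Its hypothesis implies that the map \eqref{bracket}, viewed as $Q : \R^2 \otimes \R^2 \to \R^3$, is onto and annihilates no tensor of rank one. Its kernel is thus spanned by a tensor of rank two, which is $e_1 \otimes e_2-e_2 \otimes e_1$ in suitable bases. Two surjections with the same kernel differ by an isomorphism of the target. Identifying $\R^2$ with $\C$, we may therefore take
\[ Q(u,v) = (uv,\ \operatorname{Re} u\overline{v}) \in \C \times \R \]
in Lemma \ref{normal}. Fix a closed ball $K$ which, for all small $\delta$, contains every $m^*$ arising from $|m|,|u|,|v| \leq 2$. We work with $m^* \in K$ and $|u|,|v| \leq 2$.

Write $u=re^{i\theta}$ and $v=se^{i\theta'}$, and put $\sigma := \theta+\theta'$ and $\tau := \theta-\theta'$. Because $D$ vanishes when $r=0$ and when $s=0$, the quotient $D/(rs)$ is smooth. It equals $(e^{i\sigma},\cos\tau)+O(\delta)$. In particular $|D| \approx rs$, and we can write
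\begin{equation} D = r\rho\,(e^{i\psi},c), \quad \rho = s(1+O(\delta)), \quad \psi = \sigma+O(\delta), \quad c = \cos\tau+O(\delta). \label{polar} \end{equation}
With $m^*$ and $r$ held fixed, let
\[ J := \det\frac{\partial(\rho,\psi,c)}{\partial(s,\sigma,\tau)} = -\sin\tau+O(\delta). \]
We apply Lemma \ref{weight} with $d=2$, $k=1$, and $S := |J|$, extended by zero outside our range of $(m^*,u,v)$. Both hypotheses come from one observation:
\begin{itemize}
\item[$(*)$] On a fixed bounded interval, a function of $\tau$ which is close enough to $-\sin\tau$ in $C^1$ has boundedly many zeros, and its absolute value is at most $\eta$ only on a set of measure $\lesssim \eta$.
\end{itemize}
Indeed, the function has size at least $\frac12$ where $|\sin\tau| \geq |\cos\tau|$, and its derivative has size at least $\frac12$ on each of the remaining intervals.

When $m^*$ is expressed as a smooth function of $(\delta,m,r,s,\theta,\theta')$, we still have $J=-\sin(\theta-\theta')+O(\delta)$. So $(*)$ gives (ii).

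For (i), fix $m^*$ and $r$. We claim that $(s,\theta,\theta') \mapsto D$ has bounded multiplicity on $(0,2] \times [0,2\pi)^2$. Cut off the error terms in \eqref{polar} outside a neighborhood of this box. Then $(s,\sigma,\tau) \mapsto (\rho,\psi,\tau)$ is a small, compactly supported perturbation of the identity, hence a diffeomorphism of $\R^3$. In the coordinates $(\rho,\psi,\tau)$ we again have $c=\cos\tau+O(\delta)$. A value of $D$ determines $\rho$ and $c$, and leaves boundedly many choices of $\psi$. By Rolle's theorem and $(*)$ applied to $\partial_\tau c$, each choice leaves boundedly many $\tau$. This proves the claim.

The map $(\rho,\psi,c) \mapsto r\rho(e^{i\psi},c)$ has Jacobian $r^3\rho^2 \approx r^3s^2$. A change of variables therefore gives
\[ \iiint h(D)\,r^3s^2S\,ds\,d\theta\,d\theta' \lesssim \int h. \]
On the set $R \leq r/s<2R$ we have $r^2 \approx R|D|$. Since $du\,dv=rs\,dr\,ds\,d\theta\,d\theta'$, integrating against $dr/r$ yields
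\[ \iint_{R \leq |u|/|v|<2R} h(D)\,|u||v|\,S\,du\,dv \lesssim \int_0^\infty \int_{R|\zeta| \approx r^2} h(\zeta)\,d\zeta\,\frac{dr}{r} \lesssim \int h. \]
This is (i). Lemma \ref{weight} gives $I \lesssim (|F||G|)^{5/8}$, which proves Theorem \ref{thm2}. \qed

\subsection{Half-dimensional averages}

For Theorem \ref{thm3}, paths with two edges suffice, and the argument is a direct use of Christ's method. By hypothesis we may take $Q(x,y)=xy$ in Lemma \ref{normal}, where $x \in \R$ and $y \in \R^n$. Since $z_u=z$ when $u=0$, the quotient $(z_u-z)/u$ is smooth, and it equals $-y+O(\delta)$. For fixed $(x,z) \in G$ and $0<|u| \leq 2$, the map $y \mapsto z_u$ is therefore injective on the unit ball, with Jacobian of size $\approx |u|^n$. Also $\int_A |u|^n\,du \gtrsim |A|^{n+1}$ for every measurable $A \subset \R$. By \eqref{refine},
\[ I\alpha^{n+1} \lesssim \int_G \int_{|u| \leq 2} \int_{|y| \leq 1} \chi_G(x+u,z_u)\,|u|^n\,dy\,du\,dx\,dz \lesssim |G|^2. \]
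Thus $I^{n+2} \lesssim |F|^{n+1}|G|^2$, which proves Theorem \ref{thm3}.

After the variables are renamed, the form associated to \eqref{op4} is the case $\phi=z+xy$ on a compact set. This completes the proof of Theorem \ref{thm1}. \qed

\end{document}
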